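\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\PP{\mathbb{P}}\def\CC{\mathbb{C}}\def\QQ{\mathbb{Q}}
\def\cO{{\mathcal O}}\def\cI{{\mathcal I}}\def\cJ{{\mathcal J}}
\def\fg{{\mathfrak g}}\def\fp{{\mathfrak p}}
\def\hT{\widehat{T}}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\codim}{codim}

\title[Extending automorphisms of hyperplane sections]{On extending automorphisms of hyperplane sections of generalized Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedetti and Manivel proved that the automorphisms of a smooth hyperplane section $H$ of a generalized Grassmannian $X\subset\PP(V)$ extend to $X$, with a few exceptions for which this remains true on the identity component. We give a short proof of their theorem. Outside the exceptions, $V$ is the space of sections of the twisted normal bundle of $H$ in its linear span. Each automorphism of $H$ therefore acts on $\PP(V)$, and an argument on orders of tangency shows that it preserves $X$. The same proof applies to isomorphisms between linear sections of higher codimension.
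\end{abstract}

\maketitle

\section{Introduction}

A linear section of a homogeneous space inherits the symmetries of the ambient space that preserve it. If it has no others, finding its automorphism group amounts to computing a stabilizer in a representation. Results of this kind were obtained by Piontkowski and Van de Ven for general sections of Grassmannians of lines \cite{pv}, and by Mukai for Fano varieties related to K3 surfaces \cite{mukai}. The work of Prokhorov and Zaidenberg in genus ten \cite{pz1,pz2} raised the question for smooth hyperplane sections of all \emph{generalized Grassmannians}, the complex projective rational homogeneous varieties of Picard number one. Benedetti and Manivel answered it as follows \cite[Theorem 1.1]{bm}.

\begin{theorem}\label{main}
Let $X=G/P$ be a generalized Grassmannian in its minimal equivariant embedding, and let $H\subset X$ be a smooth hyperplane section. Every element of $\Aut^0(H)$ is the restriction of an automorphism of $X$. If $X$ is not itself a hyperplane section of a generalized Grassmannian, so is every element of $\Aut(H)$.
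\end{theorem}

In the second assertion one only needs to exclude $F_4/P_4$ and the symplectic Grassmannians $\IG(2,2n)$, $n\ge 3$. It is shown in \cite{bm} that the assertion can fail in the excluded cases. That paper also applies the theorem to compute $\Aut(H)$ for adjoint varieties, an application we do not revisit.

The original proof, the only one we know of, lets $\Aut(H)$ act on families of linear spaces or quadrics. These families have to be determined type by type. This takes spinorial and octonionic computations in type $F_4$, and then non-emptiness checks for about twenty varieties or series of varieties. The purpose of this note is to prove Theorem \ref{main} without any of these families. We deduce it from a statement in which no group appears.

\begin{theorem}\label{general}
Let $X\subset\PP(V)$ be a Fano manifold embedded by a complete linear system, with $K_X=\cO_X(-r)$ and
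$$H^1(X,T_X(-1))=0.$$
Let $Z$ and $Z'$ be smooth linear sections of $X$ of codimension $c$, where
$$1\le c\le r-2\qquad\text{and}\qquad c<\codim_{\PP(V)} X.$$
Then every isomorphism $Z\to Z'$ extends to a unique automorphism of $X$.
\end{theorem}

The extension is given by a formula. If $N$ is the normal bundle of $Z$ in its linear span, we show that $V=H^0(Z,N(-1))$. An isomorphism $Z\to Z'$ thus induces some $g\in\GL(V)$, and by construction $g^{-1}(X)$ is tangent to $X$ along $Z$. If these two varieties were distinct, their order of tangency would produce a nonzero section of $N(-k)$ for some $k\ge 2$, and there is none.

For a generalized Grassmannian, Bott's theorem reduces the vanishing of $H^1(T_X(-1))$ to the list of dominant roots. The two exceptions come from short dominant roots. We treat them by applying Theorem \ref{general} with $c=2$ to $G(2,2n)$ and $E_6/P_1$.

\medskip
Several ingredients come from earlier work. The closest is that of Bai, Fu and Manivel \cite{bfm}, who combine the vanishing of $H^1(T_X(-1))$ with the Akizuki--Nakano theorem and obtain an infinitesimal version of Theorem \ref{general} for homogeneous spaces. The groups $H^1(T_{G/P}(-1))$ were computed by Merkulov and Schwachh\"ofer \cite{ms}; we give a direct proof of the vanishing we need. The use of $N(-1)$ and $N(-2)$ to control the extensions of a projective variety goes back to Zak and L'vovsky \cite{zak-dual,lvovsky}. Our Lemma \ref{negative} adapts an argument from that theory (see \cite[Claim 2.3]{lopez}), and Lemma \ref{tangency} is a form of the principle that an extension is determined by its ribbon (see \cite[Remark 4.8]{cds}). The pencil argument for the two exceptions is taken from \cite[Section 7]{bm} and reproved here. Let us finally mention that hypersurface sections of degree at least three were recently studied by Quedo \cite{quedo}, with a method that needs the degree to exceed that of the equations of $X$.

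\section{Preliminaries}

We work over $\CC$, and $\PP(V)$ is the space of lines in $V$. For $X\subset \PP(V)$ smooth, $\hT\subset V\otimes\cO_X$ is the bundle of affine tangent spaces, and $\codim X$ is the codimension in $\PP(V)$. There are exact sequences
\begin{gather}
0\lra\cO_X(-1)\lra\hT\lra T_X(-1)\lra 0,\label{euler}\\
0\lra\hT\lra V\otimes\cO_X\lra N_{X/\PP(V)}(-1)\lra 0.\label{normal}
\end{gather}

\begin{definition}
A smooth linear section of codimension $c$ is an intersection $Z=X\cap\PP(W)$, where $W\subset V$ has codimension $c$ and $W+\hT_z=V$ for all $z\in Z$.
\end{definition}

We use the Kodaira--Akizuki--Nakano theorem \cite[Section 4.2]{laz}: if $A$ is an ample line bundle on a projective manifold $X$, then $H^q(X,\Omega^p_X\otimes A)=0$ for $p+q>\dim X$.

We also use that the Picard group of a Fano manifold has no torsion \cite[Proposition 2.1.2]{ip}. Suppose two Fano manifolds are embedded by complete linear systems, and both have canonical bundle $\cO(-i)$. An isomorphism between them preserves $\cO(-i)$, hence $\cO(1)$. It is therefore \emph{linear}: it comes from an isomorphism of the ambient vector spaces, which is unique up to a scalar.

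\medskip
Now let $X=G/P$ be a generalized Grassmannian, with $G$ simple and simply connected. The parabolic subgroup $P$ is attached to a simple root $\alpha$, with fundamental weight $\omega$. We choose $P$ to contain the negative Borel subgroup. The weights of $\fg/\fp$ then form the set $\Phi$ of roots with positive coefficient on $\alpha$, and they have multiplicity one.

Let $E_\mu$ be the homogeneous bundle defined by the irreducible $P$-module of highest weight $\mu$. Here $\mu$ is non-negative on all simple coroots except possibly $\alpha^\vee$. The minimal embedding is given by the complete linear system of $\cO_X(1)=E_\omega$. Writing $\rho$ for the sum of the fundamental weights, Bott's theorem \cite{bott} reads as follows in degree one.

\begin{theorem}\label{bott}
The group $H^1(X,E_\mu)$ vanishes unless $\nu=s(\mu+\rho)-\rho$ is dominant for some simple reflection $s$. In that case it is the irreducible $G$-module of highest weight $\nu$.
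\end{theorem}

Only $s=s_\alpha$ can occur, because $\mu+\rho$ has to be negative on the coroot of $s$.

\begin{lemma}\label{index}
If $X=G/P$ is neither a projective space nor a quadric, then $\codim X\ge 2$, and $K_X=\cO_X(-r)$ with $r\ge 3$.
\end{lemma}

\begin{proof}
The first claim holds because $X$ is an intersection of quadrics \cite{lich}. For the second, $r\omega$ is the sum of the roots in $\Phi$. The sum of all positive roots is $2\rho$, so
$$r=2-\sum_{\gamma>0,\ \gamma\notin\Phi}\langle\gamma,\alpha^\vee\rangle .$$
Each $\gamma$ in this sum is a sum of simple roots other than $\alpha$, so $\langle\gamma,\alpha^\vee\rangle\le 0$. The inequality is strict when $\gamma$ is a simple root adjacent to $\alpha$, and such a root exists since $X\ne\PP^1$.
\end{proof}

\section{The general argument}

In this section we prove Theorem \ref{general}, and we keep its hypotheses. Write $Z=X\cap\PP(W)$, and let $N$ be the normal bundle of $Z$ in $\PP(W)$. By transversality $N=N_{X/\PP(V)}|_Z$. On fibers this reads
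$$N(-1)_z=W/(W\cap\hT_z)=V/\hT_z,$$
where $W\cap\hT_z$ is the affine tangent space to $Z$. The first description depends only on $Z\subset\PP(W)$. The second one defines a linear map
$$\sigma:V\lra H^0(Z,N(-1)),\qquad \sigma(v)(z)=v \bmod \hT_z,$$
which we will show to be an isomorphism.

\subsection{Sections of the normal bundle}

\begin{lemma}\label{koszul}
The section $Z$ is a connected Fano manifold with $K_Z=\cO_Z(c-r)$ and $H^0(Z,\cO_Z(1))=W^\vee$. Moreover $\sigma$ is surjective.
\end{lemma}

\begin{proof}
The Koszul complex resolves $\cO_Z$ by the bundles $\wedge^jW^\perp\otimes\cO_X(-j)$, for $0\le j\le c$. By Kodaira vanishing, $\cO_X(k)$ has no higher cohomology for $k>-r$, and so no cohomology at all for $-r<k<0$. Hence $H^0(\cO_Z)=\CC$ and $H^0(\cO_Z(1))=V^\vee/W^\perp=W^\vee$. The canonical bundle is given by adjunction.

By \eqref{normal}, the map $\sigma$ is onto if $H^1(Z,\hT|_Z)=0$. By the Koszul complex, it suffices that $H^{j+1}(X,\hT(-j))=0$ for $0\le j\le c$. Since $j+1<r$, the bundle $\cO_X(-j-1)$ has no cohomology, and \eqref{euler} identifies this group with
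$$H^{j+1}(X,T_X(-j-1))=H^{j+1}\big(X,\Omega_X^{\dim X-1}(r-j-1)\big).$$
It vanishes by hypothesis for $j=0$, and by Akizuki--Nakano for $j\ge 1$.
\end{proof}

\begin{lemma}\label{negative}
We have $H^0(Z,N(-k))=0$ for all $k\ge 2$.
\end{lemma}

\begin{proof}
Multiplying by a power of a linear form, we reduce to $k=2$. Suppose $s$ is a nonzero section of $N(-2)$. The subspace $W^\vee s\subset H^0(N(-1))$ has the same dimension as $W$. Since $\sigma$ is onto, $U=\sigma^{-1}(W^\vee s)$ has codimension at most $c$ in $V$.

The spaces $\hT_z$, for $z\in Z$, span $V$: their span contains the cone over $Z$, hence $W$, and $W+\hT_z=V$. So we can choose $z\in Z$ such that $U+\hT_z$ has codimension at most $c-1$. The sections in $\sigma(U)$ are multiples of $s$, so the image of $U$ in $V/\hT_z$ has dimension at most one. Thus $\codim X=\dim V/\hT_z\le c$, a contradiction.
\end{proof}

\subsection{Tangency along the section}

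The next lemma says that a variety tangent to $X$ along $Z$ is contained in $X$, provided $Z$ has the right normal bundle in it.

\begin{lemma}\label{tangency}
Let $M$ be a smooth irreducible variety containing $Z$, such that $N_{Z/M}$ is a direct sum of copies of $\cO_Z(1)$. Let $\varphi:M\to\PP(V)$ be a morphism extending the inclusion of $Z$, with $d\varphi(T_zM)\subset T_zX$ for all $z\in Z$. Then $\varphi(M)\subset X$.
\end{lemma}

\begin{proof}
Let $\cI$ be the ideal sheaf of $X$ in $\PP(V)$, and $\cJ$ that of $Z$ in $M$. The pullback of a local equation of $X$ vanishes along $Z$ together with its differential. So the image of $\varphi^*\cI\to\cO_M$ lies in $\cJ^2$.

Suppose this image lies in $\cJ^k$, with $k\ge 2$. Restricting $\varphi^*\cI\to\cJ^k$ to $Z$ gives a morphism
$$N^\vee=(\cI/\cI^2)|_Z\lra\cJ^k/\cJ^{k+1}=S^kN_{Z/M}^\vee .$$
The target is a sum of copies of $\cO_Z(-k)$, so this morphism is zero by Lemma \ref{negative}. The image therefore lies in $\cJ^{k+1}$, and by induction in every power of $\cJ$. By Krull's intersection theorem it is zero near $Z$. The closed set $\varphi^{-1}(X)$ thus contains a non-empty open subset of $M$, and must be all of $M$.
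\end{proof}

\begin{prop}\label{iso}
The map $\sigma:V\to H^0(Z,N(-1))$ is an isomorphism.
\end{prop}

\begin{proof}
Only injectivity remains. Suppose that some $v\ne 0$ belongs to $\hT_z$ for all $z\in Z$. The cone over $Z$ in $\PP(W\oplus\CC)$, with its vertex removed, is smooth and contains $Z$ with normal bundle $\cO_Z(1)$. On a neighbourhood $M$ of $Z$ in this cone, set $\varphi([w:t])=[w+tv]$. The assumption on $v$ gives $d\varphi(T_zM)\subset T_zX$, so $\varphi(M)\subset X$ by Lemma \ref{tangency}. Hence $X$ contains $p=[v]$ and all the lines joining $p$ to points of $Z$. These lines lie in $\PP(\hT_p)$, so $W\subset\hT_p$. This gives $\codim X\le c$, a contradiction.
\end{proof}

\subsection{The extension}

\begin{proof}[Proof of Theorem \ref{general}]
We use primes for the objects attached to $Z'$. By Lemma \ref{koszul}, an isomorphism $f:Z\to Z'$ is induced by a linear isomorphism $u:W\to W'$. The latter identifies $N(-1)$ with $N'(-1)$ over $f$, and so induces an isomorphism $u_*$ between their spaces of sections. Using Proposition \ref{iso}, define
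$$g=(\sigma')^{-1}\circ u_*\circ\sigma\ \in\GL(V).$$
For $w\in W$ we have $u_*\sigma(w)=\sigma'(u(w))$, so $g$ extends $u$. Since $\hT_z$ is the set of vectors $v$ such that $\sigma(v)$ vanishes at $z$, we also have
$$g(\hT_z)=\hT_{f(z)}\qquad\text{for all } z\in Z.$$
Thus $M=g^{-1}(X)$ has the same tangent spaces as $X$ along $Z$. Moreover $Z=g^{-1}(Z')$ is a smooth linear section of $M$, so $N_{Z/M}=\cO_Z(1)^{\oplus c}$. Lemma \ref{tangency}, applied to the inclusion of $M$, gives $M\subset X$. Hence $M=X$, and $g$ induces an automorphism of $X$ extending $f$.

Any automorphism of $X$ extending $f$ is linear, and can be represented by some $g_1\in\GL(V)$ extending $u$. The map $V/\hT_z\to V/\hT_{f(z)}$ induced by $g_1$ is the one induced by $u$, because $W$ surjects onto $V/\hT_z$. So $\sigma'\circ g_1=u_*\circ\sigma$, and $g_1=g$.
\end{proof}

\section{Dominant roots}

We now check the cohomological hypothesis of Theorem \ref{general} for generalized Grassmannians.

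\begin{prop}\label{vanishing}
Let $X=G/P$ be a generalized Grassmannian other than a projective space, a quadric, $\IG(2,2n)$ or $F_4/P_4$. Then $H^1(X,T_X(-1))=0$.
\end{prop}

\begin{proof}
A composition series of $\fg/\fp$ gives a filtration of $T_X(-1)$ with quotients $E_{\beta-\omega}$, for some pairwise distinct roots $\beta\in\Phi$. If $H^1$ vanishes for each quotient, we are done. So suppose that $H^1(E_{\beta-\omega})\ne 0$, and let $\nu$ be its highest weight. Since $s_\alpha$ fixes $\rho-\omega$, Theorem \ref{bott} gives
$$\omega+\nu=s_\alpha(\beta).$$
In particular $\omega+\nu$ is a dominant root: it is the highest root, or the highest short root when there are two root lengths.

The dominant roots are all fundamental weights, except for $\omega_1+\omega_n$ in type $A_n$ and $2\omega_1$ in type $C_n$ (see the tables of \cite{bourbaki}, whose numbering we follow). These two would make $X$ a projective space. So $\nu=0$ and $\omega$ is a root. The short dominant roots of $B_n$, $C_n$, $F_4$, $G_2$ are $\omega_1$, $\omega_2$, $\omega_4$, $\omega_1$. They define $\QQ^{2n-1}$, $\IG(2,2n)$, $F_4/P_4$, $\QQ^5$, all of which are excluded. Hence $\omega$ is the highest root, and $\beta=s_\alpha(\omega)=\omega-\alpha$. In particular only one quotient has nonzero $H^1$, and this $H^1$ has dimension one.

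As $\omega$ is the highest root, $X$ is an adjoint variety. The weight spaces of $\fg/\fp$ of weight other than $\omega$ span a $P$-submodule, which defines the contact distribution $D\subset T_X$. We get an exact sequence
$$0\lra D(-1)\lra T_X(-1)\lra\cO_X\lra 0,$$
and $h^1(D(-1))\le 1$ by the previous paragraph. Suppose that $1\in H^0(\cO_X)$ lifts to $T_X(-1)$. By complete reducibility it has a $G$-invariant lift, whose value at the base point spans a $P$-stable line of weight $\omega$ in $\fg/\fp$. This is impossible, since $[\fg_{-\alpha},\fg_\omega]=\fg_\beta$ and $\beta\in\Phi$. So the connecting map $H^0(\cO_X)\to H^1(D(-1))$ is nonzero, hence onto. Since $H^1(\cO_X)=0$, we conclude that $H^1(T_X(-1))=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The proof needs one more lemma, about a pencil of hyperplanes, which we postpone to the end of the section.

\begin{proof}[Proof of Theorem \ref{main}]
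There are three cases.

\smallskip\noindent{\it Projective spaces and quadrics.} The statement is clear for a projective space. If $X$ is a quadric, then $H=X\cap\PP(W)$ for a non-degenerate hyperplane $W$. An automorphism of $H$ is linear, and after rescaling it is an isometry of $W$. We extend it by the identity on the line orthogonal to $W$.

\smallskip\noindent{\it The general case.} Let $X$ be as in Proposition \ref{vanishing}. By that proposition and Lemma \ref{index}, Theorem \ref{general} applies with $c=1$ and $Z=Z'=H$. Every automorphism of $H$ extends uniquely to $X$, so $\Aut(H)$ is the stabilizer of $H$ in $\Aut(X)$.

\smallskip\noindent{\it The two exceptions.} Since $\IG(2,4)$ is a quadric, we are left with $X=\IG(2,2n)$ for $n\ge 3$, and $X=F_4/P_4$. These are smooth hyperplane sections of the generalized Grassmannians $Y=G(2,2n)$ and $Y=E_6/P_1$ respectively (see \cite{lm}). So we only have to extend the elements of $\Aut^0(H)$.

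Now let $Y\subset\PP(V)$ be the minimal embedding, so that $H=Y\cap\PP(W)$ is a smooth linear section of codimension two. The Grassmannian $G(2,2n)$ has index $2n\ge 6$ and codimension $(n-1)(2n-3)\ge 6$, while $E_6/P_1$ has index $12$ and codimension $10$. Both are covered by Proposition \ref{vanishing}, so Theorem \ref{general} applies to $Y$ with $c=2$. Let $S\subset\PGL(V)$ be the subgroup preserving $Y$ and $H$. Then the restriction $S\to\Aut(H)$ is a bijective morphism of algebraic groups, and identifies $S^0$ with $\Aut^0(H)$.

The group $S$ acts on the pencil $L=\PP(W^\perp)\simeq\PP^1$ of hyperplanes containing $H$, and it permutes the members that are tangent to $Y$. By Lemma \ref{pencil} these form a finite set with at least three elements. The connected group $S^0$ fixes each of them, so it acts trivially on $L$. In particular it preserves the hyperplane that cuts out $X$. This gives the required inclusion $\Aut^0(H)\subset\Aut(X)$.
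\end{proof}

To prove the lemma we recall the classical description of the dual variety $Y^\vee\subset\PP(V^\vee)$ (see \cite[Chapters III and IV]{zak-book}).
\begin{itemize}
\item A skew-symmetric form $h$ defines a hyperplane tangent to $G(2,2n)$ exactly at the planes contained in $\ker h$. So $Y^\vee$ is the Pfaffian hypersurface, of degree $n$, in which the forms of corank two make up a dense orbit.
\item The dual of $E_6/P_1$ is the Cartan cubic hypersurface. It is the union of a dense orbit and of the closed orbit $E_6/P_6$.
\end{itemize}

\begin{lemma}\label{pencil}
The line $L$ meets $Y^\vee$ transversally, hence in exactly $\deg Y^\vee\ge 3$ points.
\end{lemma}

\begin{proof}
Let $h\in L\cap Y^\vee$, and let $\Sigma\ne\emptyset$ be the closed set of points at which $h$ is tangent to $Y$. For $y\in\Sigma$ the linear form $h$ vanishes on $W+\hT_y$, so $y\notin H$ by transversality. Since $\Sigma$ lies in the hyperplane $h$, it misses every other hyperplane of $L$. Being projective, it is finite.

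It follows that $h$ lies in the dense orbit of $Y^\vee$. Indeed, for $G(2,2n)$ we have $\Sigma=G(2,\ker h)$, so $h$ has corank two. For $E_6/P_1$, suppose $h$ were in the closed orbit. Its stabilizer, a conjugate of the connected group $P_6$, would fix each point of $\Sigma\subset E_6/P_1$. This cannot happen, as $P_1$ and $P_6$ are non-conjugate maximal parabolic subgroups.

In particular $h$ is a smooth point of $Y^\vee$. Choose $y\in\Sigma$. By the biduality theorem \cite[Chapter 1, Theorem 1.1]{gkz}, the tangent hyperplane to $Y^\vee$ at $h$ is the set of hyperplanes through $y$. It does not contain $L$, because $y\notin H$.
\end{proof}

\begin{thebibliography}{GKZ94}

\bibitem[BFM20]{bfm} C. Bai, B. Fu, L. Manivel, \emph{On Fano complete intersections in rational homogeneous varieties}, Math. Z. 295 (2020); arXiv:1808.01549.

\bibitem[BM21]{bm} V. Benedetti, L. Manivel, \emph{On the automorphisms of hyperplane sections of generalized Grassmannians}, arXiv:2110.00255.

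\bibitem[Bot57]{bott} R. Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.

\bibitem[Bou68]{bourbaki} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, 1968.

\bibitem[CDS20]{cds} C. Ciliberto, T. Dedieu, E. Sernesi, \emph{Wahl maps and extensions of canonical curves and K3 surfaces}, J. Reine Angew. Math. 761 (2020); arXiv:1802.04618.

\bibitem[GKZ94]{gkz} I. Gelfand, M. Kapranov, A. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[IP99]{ip} V. Iskovskikh, Yu. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

\bibitem[LM03]{lm} J. M. Landsberg, L. Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003), 65--100.

\bibitem[Laz04]{laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

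\bibitem[Lic82]{lich} W. Lichtenstein, \emph{A system of quadrics describing the orbit of the highest weight vector}, Proc. Amer. Math. Soc. 84 (1982), 605--608.

\bibitem[Lop21]{lopez} A. F. Lopez, \emph{On the extendability of projective varieties: a survey}, with an appendix by T. Dedieu, arXiv:2102.04431.

\bibitem[Lvo92]{lvovsky} S. L'vovsky, \emph{Extensions of projective varieties and deformations I, II}, Michigan Math. J. 39 (1992).

\bibitem[MS99]{ms} S. Merkulov, L. Schwachh\"ofer, \emph{Classification of irreducible holonomies of torsion-free affine connections}, Ann. of Math. 150 (1999), 77--149.

\bibitem[Muk88]{mukai} S. Mukai, \emph{Curves, K3 surfaces and Fano 3-folds of genus $\le 10$}, in Algebraic geometry and commutative algebra I, Kinokuniya, 1988, 357--377.

\bibitem[PV99]{pv} J. Piontkowski, A. Van de Ven, \emph{The automorphism group of linear sections of the Grassmannians $\mathbb{G}(1,N)$}, Doc. Math. 4 (1999), 623--664.

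\bibitem[PZ18]{pz1} Yu. Prokhorov, M. Zaidenberg, \emph{Fano--Mukai fourfolds of genus $10$ as compactifications of $\CC^4$}, Eur. J. Math. 4 (2018).

\bibitem[PZ21]{pz2} Yu. Prokhorov, M. Zaidenberg, \emph{Fano--Mukai fourfolds of genus $10$ and their automorphism groups}, arXiv:2103.12167.

\bibitem[Que26]{quedo} A. Quedo, \emph{Automorphisms of hypersurfaces in polarized varieties}, arXiv:2610.00709.

\bibitem[Zak91]{zak-dual} F. L. Zak, \emph{Some properties of dual varieties and their applications in projective geometry}, Lecture Notes in Math. 1479, Springer, 1991, 273--280.

\bibitem[Zak93]{zak-book} F. L. Zak, \emph{Tangents and secants of algebraic varieties}, Transl. Math. Monogr. 127, Amer. Math. Soc., 1993.

\end{thebibliography}

\end{document}
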